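# How often can an ergodic process be predicted? The log* law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional probability of the next bit of an unknown stationary ergodic process cannot be estimated almost surely at all times, but it can be estimated along suitable stopping times. We determine how many such forecasts can be guaranteed up to time $n$: the answer is of order $\log^* n$. Thus the tower-type growth in Morvai's universal scheme cannot be avoided. The optimal order is attained at deterministic times, and we characterize all deterministic sets of times that work. For countable alphabets the same law holds under finite entropy, and without that assumption no rate is possible. For bounded real-valued processes no universal scheme exists. We also answer negatively a question of Morvai and Weiss on density-one prediction of finitarily Markovian processes.

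## 1. Introduction

Let $(X_n)$ be a stationary process on an alphabet $\mathcal X$, let $f:\mathcal X\to[0,1]$, and put
$$\mu_n=E\big(f(X_{n+1})\mid X_0^n\big).$$
For binary processes we take $f(x)=x$, so $\mu_n=P(X_{n+1}=1\mid X_0^n)$.

A *scheme* decides from $X_0^n$ whether to forecast at time $n$ and, if so, outputs a number $g_n$. Its rules are measurable and may use an independent random seed. Write $S=\{\lambda_1<\lambda_2<\cdots\}$ for the set of forecast times and $N(n)=|S\cap[0,n]|$. The scheme is *consistent* for a process if
$$1_{\{n\in S\}}\,|g_n-\mu_n|\to0\quad\text{almost surely.}$$
It is *universal* if it is consistent for every stationary ergodic binary process.

### Previous results

Cover [3] asked whether a universal scheme can forecast at all times. Bailey [2] and Ryabko [13] showed that it cannot. Morvai [5] found a universal scheme that forecasts infinitely often. On every process of positive entropy, his $\lambda_k$ exceeds a tower of exponentials of height $k-O(1)$.

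Later work obtained more frequent forecasts by restricting the process.

- For almost surely continuous conditional probabilities, Morvai and Weiss obtained exponential growth of $\lambda_k$ [6]. They then obtained polynomial growth, for countable alphabets with finite entropy rate [7].
- A process is *finitarily Markovian* if almost every past has a finite suffix beyond which further symbols cannot change the conditional law of the next symbol. For this class they obtained positive density [7], then density $1-\varepsilon$ [10]. They asked whether $\varepsilon$ can be dropped [11, §6], and obtained density one under an exponential tail assumption [12].
- Morvai's scheme extends to all countable alphabets. For real-valued processes it is consistent under a continuity assumption and can fail without it [9].

The strongest obstruction for arbitrary universal schemes that I know of is in [8]: such a scheme cannot forecast at *all* sufficiently large times on every Markov chain. This leaves the whole range between linear and tower growth of $\lambda_k$ open.

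### New results

Logarithms are to base 2 unless written $\ln$. Put
$$t_0=1,\qquad t_{j+1}=2^{t_j},\qquad \log^*n=\min\{j:t_j\ge n\},\qquad I_j=\{n:t_{j-1}<n\le t_j\}.$$
A *B-process* is a stationary coding of an i.i.d. process. A *positive Markov chain* is a stationary binary Markov chain of finite order whose transition probabilities are all positive.

**Theorem 1.** For every countable $\mathcal X$ and every $f:\mathcal X\to[0,1]$ there are explicit estimators $\hat\mu_n(X_0^n)$ such that every stationary process with entropy $H=H(X_0)<\infty$ satisfies
$$\sum_{j\ge1}\ \max_{n\in I_j}E(\hat\mu_n-\mu_n)^2\le C(1+\sqrt H),$$
where $C$ is an absolute constant. In particular, $\hat\mu_n$ is consistent along every deterministic $S$ with $\sup_j|S\cap I_j|<\infty$.

The condition $H(X_0)<\infty$ is equivalent to finite entropy rate as defined in [7].

**Theorem 2 (the log\* law).**

(a) Let $\varphi>0$ be nondecreasing with $\sum_j1/\varphi(j)<\infty$. For every universal scheme there is a stationary ergodic binary process on which, almost surely,
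$$\liminf_{n\to\infty}\frac{N(n)}{\log^*n}<\infty\qquad\text{and}\qquad N(n)=o\big(\varphi(\log^*n)\big).$$

(b) Let $\psi>0$ be nondecreasing. There is a scheme which, on every stationary ergodic binary process, is consistent and has $N(n)\ge\psi(n)$ eventually almost surely, if and only if $\psi(n)=O(\log^*n)$. The same equivalence holds for the class of binary B-processes.

For example, take $\varphi(j)=j\log^2(j+1)$ in (a). Then, almost surely, $\lambda_k>t_{\lfloor k/\log^2k\rfloor}$ for all large $k$, and $\lambda_k\ge t_{\lfloor ck\rfloor}$ infinitely often for some random $c>0$.

**Theorem 3 (Cover's problem along a subsequence).** A deterministic set $S$ is the set of forecast times of a universal scheme if and only if $\sup_j|S\cap I_j|<\infty$. If this condition fails, then for all estimators $g_n$ and all $\eta>0$ there is a finitarily Markovian binary B-process with
$$\limsup_{n\in S}|g_n-\mu_n|\ge\tfrac12-\eta\quad\text{almost surely.}$$

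The constant $1/2$ is optimal, as $g_n\equiv1/2$ shows.

**Theorem 4.**

(a) Suppose a scheme is consistent for all binary B-processes. For every integer $q\ge1$ and every $\varepsilon>0$ there is a positive Markov chain on which, with probability greater than $1-\varepsilon$, we have $N(n)<\log^{(q)}n$ infinitely often. Here $\log^{(q)}$ is the $q$-fold iterate of $\log$.

(b) No scheme is consistent for all ergodic finitarily Markovian binary processes and satisfies $N(n)/n\to1$ almost surely on every positive Markov chain.

By (a), a universal scheme cannot achieve the polynomial growth of [7] even on the class of Markov chains. Part (b) answers the question in [11].

**Theorem 5 (larger alphabets).**

(a) Let $\mathcal X=\mathbb N$, let $f$ be parity, and let $\psi(n)\uparrow\infty$. For every scheme consistent for all stationary ergodic processes on $\mathcal X$, there is such a process on which $N(n)=o(\psi(n))$ almost surely.

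(b) Let $\mathcal X=[0,1]$ and $f(x)=x$. No scheme is consistent and forecasts infinitely often, almost surely, for every stationary ergodic process.

The reason for $\log^*$ is as follows. A sample of length $n$ reveals dependence up to lags of about $\log n$, whereas $\mu_n$ involves lags up to $n$. The total predictive value of all lags is finite. Errors can therefore be summed over disjoint ranges of the form $[\log n,n]$, and there are about $\log^*n$ such ranges below $n$. For the converse, we show that any summable allocation of small total mass to these ranges can be hidden from the forecaster.

We use repeatedly Lévy's conditional Borel–Cantelli lemma: if $(\mathcal G_n)$ is a filtration and $E_n\in\mathcal G_{n+1}$, then almost surely $E_n$ occurs infinitely often if and only if $\sum_nP(E_n\mid\mathcal G_n)=\infty$.

## 2. Proof of Theorem 1

We average a sequential predictor over its starting point. This is the online-to-batch device, used for stationary processes by Han, Jiang and Wu [4, Proposition 1].

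Fix $n\ge2$. Let $k=\lceil\sqrt{\log n}\rceil$ and $L=n-k+2\ge n/2$. For $k-1\le t\le n$, let $F_t(x_0^t)$ be the mean of $f(x_{s+1})$ over those $s\in[k-1,t-1]$ with $x_{s-k+1}^s=x_{t-k+1}^t$. An empty mean is $0$. Define
$$\hat\mu_n=\frac1L\sum_{t=k-1}^nF_t(X_{n-t}^n).$$
Let $e_m=E\big(f(X_1)-E(f(X_1)\mid X_{1-m}^0)\big)^2$. This sequence is nonincreasing and lies in $[0,1/4]$.

For $y_1,\dots,y_m\in[0,1]$ with running means $\bar y_i$, and $\bar y_0=0$, induction gives
$$\sum_{i\le m}(y_i-\bar y_m)^2=\sum_{i\le m}(1-1/i)(y_i-\bar y_{i-1})^2.$$
Since $\sum_{i\le m}1/i\le2\sqrt m$, every constant $c$ satisfies
$$\sum_{i\le m}(y_i-\bar y_{i-1})^2\le\sum_{i\le m}(y_i-c)^2+2\sqrt m.$$

Apply this to the outcomes following each of the $D$ distinct words of length $k$ in $X_0^n$, taking $c$ to be the true conditional mean after that word. By Cauchy–Schwarz the remainders sum to at most $2\sqrt{DL}$. Convexity and stationarity give
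$$E(f(X_{n+1})-\hat\mu_n)^2\le\frac1L\sum_tE\big(f(X_{t+1})-F_t(X_0^t)\big)^2\le e_k+2\sqrt{ED/L}.$$
By orthogonality,
$$E(\hat\mu_n-\mu_n)^2\le e_k-e_{n+1}+2\sqrt{ED/L}.\tag{1}$$

At most $\sqrt n$ words of length $k$ have probability at least $n^{-1/2}$. By Markov's inequality and $H(X_0^{k-1})\le kH$, the other words have total probability at most $2kH/\log n$. Hence
$$ED/L\le 2n^{-1/2}+4H(\log n)^{-1/2}.$$

If $n\in I_j$ with $j\ge3$, then $\log n>t_{j-2}$, $k\ge\sqrt{t_{j-2}}\ge t_{j-3}$, and $n+1\le t_{j+1}$. So (1) is at most
$$e_{t_{j-3}}-e_{t_{j+1}}+C'(1+\sqrt H)\,t_{j-2}^{-1/4}.$$
The differences telescope, and the last terms are summable. This proves the inequality.

If $|S\cap I_j|$ is bounded, then $\sum_{n\in S}(\hat\mu_n-\mu_n)^2$ has finite expectation, which gives consistency. ∎

## 3. A random stationary binary process

We choose the block probabilities of a stationary process at random, one length at a time. That general method appears in Alexander and Kalikow [1]. Hiding the answer in a context not seen before is the idea behind Ryabko's counterexample [13]. Our randomization hides an independent surprise at every time in an exponentially long window.

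### 3.1 Construction

For $j\ge1$ put
$$A_j=t_j^2,\qquad B_j=t_j^3,\qquad W_j=[B_j,B_{j+1}).$$
Note that $B_j\le A_{j+1}$. *Level $j$* of the construction acts on word lengths in $[A_j,B_j)$ and is aimed at forecast times in $W_j$.

Fix $\eta\in(0,1/2)$ and let $\rho=\eta/2$. The parameters are integers $0\le s_j\le A_j$ and reals $d_j\ge0$ such that
$$\sum_jd_j\le\rho,\qquad\text{and for all large $j$ either $d_j=0$ or $d_j\ge4^{-j}$.}\tag{2}$$
For Theorem 2 all $s_j$ will be zero. Put $\rho_j=\eta-(d_1+\dots+d_j)\in[\rho,\eta]$, with $\rho_0=\eta$.

Give each finite binary word $w$ a *label* $(\xi_w,\zeta_w)\in\{\pm1\}^2$, with all signs independent and fair. Let $\omega$ denote the family of labels.

We define $P=P_\omega$ on words recursively, starting from $P(\emptyset)=1$ and $P(0)=P(1)=1/2$. Write $p(w)=P(w1)/P(w)$. For letters $a,b$ set
$$P(awb)=\frac{P(aw)P(wb)}{P(w)}+(-1)^{a+b}\,\xi_w\,\sigma(w)\,\frac{P(0w)P(1w)}{P(w)}.\tag{3}$$

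Here $\sigma(w)=0$ unless, for some $j$, we have $A_j\le|w|<B_j$ and $w$ ends in $s_j$ zeros. In that case let $v$ be the suffix of $w$ of length $A_j$, let $z=p(v)$, and set
$$[\alpha,\beta]=\begin{cases}[z-d_j,\ 1-\rho_j],&\zeta_v=+1,\\ [\rho_j,\ z+d_j],&\zeta_v=-1,\end{cases}\qquad \sigma(w)=(p(w)-\alpha)(\beta-p(w)).\tag{4}$$

Summing (3) over $a$ or over $b$ shows inductively that
$$P(0u)+P(1u)=P(u)=P(u0)+P(u1).$$
Formula (3) also gives
$$p(aw)=p(w)+(2a-1)\,\xi_w\,\sigma(w)\Big(1-\frac{P(aw)}{P(w)}\Big).\tag{5}$$

Suppose $z\in[\rho_{j-1},1-\rho_{j-1}]$. Then $z\in[\alpha,\beta]\subset[\rho_j,1-\rho_j]$. As long as $p(w)\in[\alpha,\beta]$, the step in (5) is at most the distance from $p(w)$ to the nearer endpoint. Thus $p$ stays in $[\alpha,\beta]$ as $v$ is extended to the left up to length $B_j$.

By induction, all $P(u)$ are positive and
$$\rho\le p(u)\le1-\rho\quad\text{for all words }u.\tag{6}$$
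So $P_\omega$ is a stationary process for every $\omega$, and $\mu_n=p(X_0^n)$.

We record three further facts.

* **Locality.** By induction in (3), $P(x_0^n)$ depends only on labels of subwords of $x_1^{n-1}$. Subwords are always contiguous.
* **Small variance.** A random variable in $[\alpha,\beta]$ with mean $z$ has variance at most
$$(z-\alpha)(\beta-z)\le d_j.\tag{7}$$
* **Truncation.** If $d_j=0$, then $\sigma$ vanishes throughout level $j$. For $j\ge2$, let $Q^j_\omega$ be the process obtained by replacing $d_j,d_{j+1},\dots$ by zero. It is a positive Markov chain of order $B_{j-1}$. It depends only on labels of words shorter than $A_j$, and it agrees with $P_\omega$ on words of length at most $A_j+1$.

Let $\mathbf P$ be the joint law of $\omega$, a path drawn from $P_\omega$, and the seed. By Fubini's theorem, a $\mathbf P$-almost sure statement holds $P_\omega$-almost surely for almost every $\omega$.

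Let $R_j$ be the event that some word of length $A_j$ occurs twice in $X_0^{B_{j+1}}$. For a given pair of positions, reveal the later occurrence one letter at a time. Each letter must equal one already seen. Hence, under any process satisfying (6), the probability of $R_j$ is at most
$$\kappa_j:=B_{j+1}^2(1-\rho)^{A_j}\le2^{6t_j}e^{-\rho t_j^2},\qquad\text{and}\quad\sum_j\kappa_j<\infty.\tag{8}$$

### 3.2 Fresh words and ergodicity

Fix a word $x_0^n$ with $n\ge A_j$. Let $w_k$ be its suffix of length $k$, and put
$$Z_k=p(w_k),\qquad r_k=P(w_{k+1})/P(w_k).$$
Call the labels of subwords of $x_1^{n-1}$ *old*. By locality, $P(x_0^n)$ and all $r_k$ with $k\le n$ depend only on old labels.

Call $x_0^n$ *$j$-fresh* if $w_{A_j}$ is not a subword of $x_1^{n-1}$. In that case none of the labels of $w_{A_j},\dots,w_n$ is old.

For $A_j\le k\le n+1$, let $\mathcal F_k$ be generated by all signs except $\xi_{w_k},\dots,\xi_{w_n}$. By locality, $Z_k$, $r_k$ and $\sigma(w_k)$ are $\mathcal F_k$-measurable. By (5),
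$$Z_{k+1}-Z_k=\pm\,\xi_{w_k}\,\sigma(w_k)(1-r_k),\tag{9}$$
where the sign $\pm$ is determined by the word. So $(Z_k)$ is an $(\mathcal F_k)$-martingale.

**Lemma 6.** Under $\mathbf P$, conditionally on the labels of words shorter than $A_j$, the law of $X_0^{B_{j+1}}$ is within $\kappa_j$ in total variation of its law under $Q^j_\omega$.

*Proof.* We claim that if a word $x$ has no repeated subword of length $A_j$, then the conditional expectation of $P_\omega(x)$ is $Q_\omega^j(x)$. This is clear for $|x|\le A_j+1$.

Let $x=x_0^{n+1}$ with $n\ge A_j$. Then $P(x)$ is $P(x_0^n)$ times either $Z_{n+1}$ or $1-Z_{n+1}$. Since $x_0^n$ is $j$-fresh, the first factor is $\mathcal F_{A_j}$-measurable. Conditioning on $\mathcal F_{A_j}$ therefore replaces $Z_{n+1}$ by $Z_{A_j}$. This is the transition probability of $Q^j_\omega$, and it depends only on the short labels. The claim follows by induction.

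The two laws thus agree outside $R_j$, and (8) applies. ∎

**Lemma 7.** $P_\omega$ is ergodic for almost every $\omega$.

*Proof.* Fix a word $u$, take $j$ large, and put $B=B_{j-1}$. Under $Q^j_\omega$, the chain of $B$-blocks moves from any state to any state in $B$ steps with probability at least $\rho^B$. So the indicators of occurrences of $u$ at distance $m$ have covariance at most $(1-\rho^B)^{\lfloor m/B\rfloor}$.

Under $Q^j_\omega$, the frequency of $u$ in $X_0^{B_{j+1}}$ therefore has mean $P_\omega(u)$ and variance at most
$$\frac{2B\rho^{-B}}{B_{j+1}-|u|}.$$
This tends to zero, because $B=t_{j-1}^3$ and $B_{j+1}=8^{2^{t_{j-1}}}$.

By Lemma 6, these frequencies converge to $P_\omega(u)$ in $\mathbf P$-probability. By Birkhoff's theorem they converge almost surely. Hence, for almost every $\omega$, every word $u$ has $P_\omega$-almost surely the limiting frequency $P_\omega(u)$. This is equivalent to ergodicity. ∎

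### 3.3 Every forecast carries a risk

Let $N_j$ be the number of $n\in S\cap W_j$ for which $X_0^n$ ends in $s_j$ zeros. If $s_j=0$, this is $|S\cap W_j|$.

**Proposition 8.** For every scheme, $\mathbf P$-almost surely,
$$\sum_jd_jN_j=\infty\quad\Longrightarrow\quad\limsup_{n\in S}|g_n-\mu_n|\ge\tfrac12-\eta.$$
In particular, if the scheme is consistent for almost every $P_\omega$, then
$$\sum_jd_jN_j<\infty\qquad\mathbf P\text{-almost surely.}\tag{10}$$

*Proof.* Let $\mathcal G_n$ be generated by the seed, $X_0^n$, and the labels of subwords of $X_1^{n-1}$. This is a filtration. By locality, $\mu_n$ is $\mathcal G_{n+1}$-measurable. The likelihood of $X_0^n$ depends only on old labels. Therefore, given $\mathcal G_n$, all remaining signs are still independent and fair.

Apply the notation of §3.2 to $X_0^n$. For $n\in W_j$ define
$$G_n=\{X_0^n\text{ is $j$-fresh, and }r_k\ge n^{-3}\text{ for all }k\le n\}\in\mathcal G_n.$$
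Summing over words gives $P_\omega(r_k<n^{-3})\le2n^{-3}$. Together with (8) and the Borel–Cantelli lemma, this shows that $G_n$ holds for all large $n$, almost surely.

Fix a small $\varepsilon>0$. Let $j$ be large with $d_j>0$, let $n\in W_j$, and write $A=A_j$, $B=B_j$. In Steps 1–3 we condition on $\mathcal G_n$ and assume that $G_n$ holds and that $X_0^n$ ends in $s_j$ zeros. The $r_k$ are then constants, and $(Z_k)_{k\ge A}$ is the martingale (9).

*Step 1: the martingale has enough room to move.* By (6), for large $j$,
$$\sum_{k=A}^{B-1}\ln\frac1{r_k}=\ln\frac{P(w_A)}{P(w_B)}\ge\rho B-A\ln\frac1\rho\ge\frac{\rho B}2.$$
For $0<r\le1$ we have $r\ln(1/r)\le1-r$, and hence $\ln(1/r)\le(1-r)(1+\ln(1/r))$. Since $n<8^{t_j}$, on $G_n$ we have $1+\ln(1/r_k)\le8t_j$. Cauchy–Schwarz now gives
$$V:=\sum_{k=A}^{B-1}(1-r_k)^2\ge\frac1B\Big(\frac{\rho B}{16t_j}\Big)^2=\frac{\rho^2t_j}{256}.\tag{11}$$

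*Step 2: it approaches the far endpoint with probability of order $d_j$.* By freshness, $\zeta_{w_A}=+1$ with probability $1/2$. Condition further on $\mathcal F_A$, on this event. Then $\alpha=Z_A-d_j$ and $\beta=1-\rho_j$ are constants.

Put $v_k=E[(Z_k-\alpha)(\beta-Z_k)]$. By (9) and Jensen's inequality,
$$v_{k+1}=v_k-(1-r_k)^2E[\sigma(w_k)^2]\le v_k-(1-r_k)^2v_k^2\qquad(A\le k<B).$$
Thus $1/v_{k+1}\ge1/v_k+(1-r_k)^2$, with $1/0=\infty$, and so $v_B\le1/V$.

If $Z_B<\beta-\varepsilon$, then $Z_B-\alpha\le(Z_B-\alpha)(\beta-Z_B)/\varepsilon$. Consequently
$$d_j=E(Z_B-\alpha)\le\Pr(Z_B\ge\beta-\varepsilon)+\frac1{\varepsilon V}.$$
By (2) and (11), $\Pr(Z_B\ge\beta-\varepsilon)\ge d_j/2$ for large $j$.

*Step 3: it stays there.* Since $n+1\le B_{j+1}$, only level $j+1$ acts between the indices $B$ and $n+1$. By (7),
$$E[(Z_{n+1}-Z_B)^2\mid\mathcal F_B]\le d_{j+1},$$
which is at most $\varepsilon^2/2$ for large $j$. So $|Z_{n+1}-Z_B|\le\varepsilon$ with conditional probability at least $1/2$.

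Now $Z_{n+1}=\mu_n$ and $\beta\ge1-\eta$. The case $\zeta_{w_A}=-1$ is symmetric. We have shown that
$$\mathbf P(\mu_n\ge1-\eta-2\varepsilon\mid\mathcal G_n)\ge\frac{d_j}8,\qquad\mathbf P(\mu_n\le\eta+2\varepsilon\mid\mathcal G_n)\ge\frac{d_j}8.$$

*Conclusion.* The event $\{n\in S\}$ and the forecast $g_n$ are $\mathcal G_n$-measurable. Hence the event
$$E_n=\{n\in S,\ |g_n-\mu_n|\ge\tfrac12-\eta-2\varepsilon\}\in\mathcal G_{n+1}$$
has conditional probability at least $d_j/8$ at each time counted by $N_j$, with finitely many exceptions in total. By Lévy's lemma, $E_n$ occurs infinitely often almost surely on $\{\sum_jd_jN_j=\infty\}$. Let $\varepsilon\downarrow0$ along a sequence. ∎

### 3.4 B-processes and finitarily Markovian processes

Suppose $s_j\to\infty$ along the levels with $d_j>0$. Then **every $P_\omega$ is finitarily Markovian**. Indeed, by (6), almost every past ends in $10^m$ for some $m\ge0$. Only finitely many levels act on words with this ending. By (5), a sufficiently long suffix therefore determines $p$ on all its left extensions.

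To obtain B-processes we use two standard facts from Ornstein's theory; see [14, Chapter IV].

1. A positive Markov chain $Q$ is a B-process and is *finitely determined*. That is, for each $\varepsilon>0$ there are $k$ and $\delta>0$ such that every ergodic binary process with the same $k$-block law as $Q$, and entropy rate within $\delta$ of that of $Q$, is within $\varepsilon$ of $Q$ in the $\bar d$ metric.
2. A $\bar d$-limit of binary B-processes is a B-process.

**Lemma 9.** Fix $\varepsilon>0$ and the parameters of the levels below $J$. There are $m\ge J$ and $\gamma>0$ with the following property. If $d_j=0$ for $J\le j<m$ and $\sum_{j\ge m}d_j\le\gamma$, then $\bar d(P_\omega,Q_\omega^J)\le\varepsilon$ whenever $P_\omega$ is ergodic.

*Proof.* There are only finitely many chains $Q^J_\omega$. Choose $k,\delta$ that work for all of them, and choose $m\ge J$ with $A_m\ge k$. Then $P_\omega$ and $Q^J_\omega=Q^m_\omega$ have the same $k$-block law.

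For fixed $\omega$, the sequence $Y_l=P_\omega(X_1=1\mid X_{1-l}^0)$ is a martingale. It moves only during the levels. During level $j$ it is either constant or confined to the interval (4), which is determined at $l=A_j$. By (7) and orthogonality, $E(Y_\infty-Y_{A_m})^2\le\gamma$.

The two entropy rates are $Eh(Y_\infty)$ and $Eh(Y_{A_m})$, where $h$ is the binary entropy function. Since $h$ is Lipschitz on $[\rho,1-\rho]$, they differ by less than $\delta$ if $\gamma$ is small. ∎

**Construction in stages.** We will often choose the parameters in stages $i=1,2,\dots$, each stage fixing finitely many new levels. At the start of stage $i$, apply Lemma 9 with $\varepsilon=1/i$ to the levels already fixed. Let $2\gamma_i$ be $2^{-i}$ times the minimum of $\rho$ and all the numbers $\gamma$ supplied so far. Choose $m_i\ge\max(m,i)$ with $\sum_{j\ge m_i}4^{-j}\le\gamma_i$.

Stage $i$ may then assign values $d_j\ge4^{-j}$ to finitely many levels $j\ge m_i$, with total at most $2\gamma_i$. Unspecified parameters are zero. Whatever choices are made, (2) holds. By Lemmas 7 and 9, **almost every $P_\omega$ is a B-process**.

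## 4. Proofs of Theorems 2–4

### Proof of Theorem 2(a)

The scheme's behaviour depends on $d$, and we want $d$ to put its mass where the scheme forecasts often. We resolve this circularity with a fixed point.

Take all $s_j=0$, and write $\mathbf P_d$ for $\mathbf P$. Let $b_j=c(1/\varphi(j)+2^{-j})$, with $c$ chosen so that $\sum_jb_j=\rho/2$. The set
$$K=\Big\{d:\ d_j\ge b_j\text{ for all }j,\ \sum_jd_j\le\rho\Big\}$$
is convex and compact in the product topology, and its elements satisfy (2).

Put $\bar N_J=(N_1+\dots+N_J)/J$. Each $P_\omega(u)$ is a continuous function of finitely many $d_j$ and depends on finitely many labels. So $d\mapsto\mathbf P_d(\bar N_J>4^\ell)$ is continuous. For integers $i,\ell,J\ge1$ define the continuous functions
$$\chi_{i\ell J}(d)=\min\Big\{1,\ \big(i\,\mathbf P_d(\bar N_J>4^\ell)-1\big)_+\Big\},\qquad\theta_{i\ell J}=\chi_{i\ell J}\prod_{J'<J}(1-\chi_{i\ell J'}).$$
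Then $\sum_J\theta_{i\ell J}\le1$. Define
$$\Phi(d)_j=b_j+\frac\rho2\sum_{i,\ell\ge1}2^{-i-\ell}\sum_{J\ge j}\frac{\theta_{i\ell J}(d)}J.$$
Summing over $j$ shows that $\Phi(K)\subset K$. The terms with $J>J_0$ contribute at most $1/J_0$, so the series converges uniformly and $\Phi$ is continuous. By the Schauder–Tychonoff theorem, $\Phi$ has a fixed point $d$.

For this $d$, Lemma 7 and (10) show that $T=\sum_jd_jN_j$ is almost surely finite. The fixed point equation gives, for all $i$ and $\ell$,
$$T\ge\frac\rho2\,2^{-i-\ell}\sum_J\theta_{i\ell J}(d)\,\bar N_J.\tag{12}$$

We claim that $(\bar N_J)$ is tight under $\mathbf P_d$. If not, there is an $i$ such that for every $\ell$ some $J$ satisfies $\mathbf P_d(\bar N_J>4^\ell)\ge2/i$. For that $J$ we have $\chi_{i\ell J}=1$, so the weights $\theta_{i\ell J}$, $J\ge1$, sum to $1$. Moreover, $\theta_{i\ell J}>0$ implies $\mathbf P_d(\bar N_J>4^\ell)>1/i$. Thus
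$$\sum_J\theta_{i\ell J}\,1_{\{\bar N_J>4^\ell\}}$$
takes values in $[0,1]$ and has mean at least $1/i$. It is therefore at least $1/(2i)$ with probability at least $1/(2i)$. By (12),
$$\mathbf P_d\Big(T\ge\frac{\rho\,2^{\ell-i}}{4i}\Big)\ge\frac1{2i}\qquad\text{for every }\ell.$$
This contradicts $T<\infty$ and proves the claim.

Tightness and Fatou's lemma give $\liminf_J\bar N_J<\infty$ almost surely. Since $d_j\ge c/\varphi(j)$, we also have $\sum_jN_j/\varphi(j)<\infty$. Kronecker's lemma then gives $J\bar N_J=o(\varphi(J))$.

Finally, $N(n)\le B_1+J\bar N_J$ when $\log^*n=J$. Both assertions therefore hold $\mathbf P_d$-almost surely, and almost every $P_\omega$ is a process as required. ∎

*Remark.* When randomized schemes are allowed, the condition on $\varphi$ is exact. Suppose $\varphi>0$ is nondecreasing and $\sum_j1/\varphi(j)=\infty$. Put $m_j=\lceil\varphi(j)\rceil$. Independently for each $j$ with $m_j\le|I_j|$, with probability $1/m_j$, forecast $\hat\mu_n$ at $m_j$ times in $I_j$. By Theorem 1 the total squared error has finite expectation, so this scheme is universal. Since $\sum_j1/|I_j|<\infty$, the second Borel–Cantelli lemma gives $N(t_j)\ge\varphi(j)$ infinitely often.

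### Proof of Theorem 2(b)

Suppose $\psi=O(\log^*n)$. Use Theorem 1 at $M$ times in each sufficiently large $I_j$, where $M$ is a large constant.

Otherwise $\psi(t_J)/J$ is unbounded. Build the parameters in stages, with all $s_j=0$. At stage $i$ choose $J_i\ge m_i$ with $\psi(t_{J_i})\ge B_{m_i}+J_i/\gamma_i$, and set
$$d_j=\gamma_i/J_i+4^{-j}\qquad(m_i\le j\le J_i).$$
If $N(t_{J_i})\ge\psi(t_{J_i})$, then $\sum_{j=m_i}^{J_i}d_jN_j\ge1$.

For a scheme consistent for all B-processes, (10) allows this for only finitely many $i$. So for almost every $\omega$, $P_\omega$ is a B-process on which $N(n)<\psi(n)$ infinitely often, almost surely. ∎

### Proof of Theorem 3

Sufficiency is Theorem 1. Suppose $|S\cap I_j|$ is unbounded. Since $I_j\subset W_{j-2}\cup W_{j-1}$ for $j\ge5$, the numbers $|S\cap W_j|$ are unbounded too. We may assume $\eta<1/2$.

At stage $i$ we use a single level $j\ge m_i$, with $d_j=\gamma_i$ and $s_j=i$. There are $\lfloor|S\cap W_j|/i\rfloor$ times in $S\cap W_j$ at mutual distance at least $i$. By (6), $N_j$ stochastically dominates a binomial variable with that many trials and success probability $\rho^i$, whatever the other parameters are. So we can choose $j$ such that
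$$\mathbf P(N_j<1/\gamma_i)\le2^{-i}.$$
Then $\sum_jd_jN_j=\infty$ almost surely. Proposition 8 and §3.4 finish the proof. ∎

### Proof of Theorem 4

In both parts we build the parameters in stages, using one level $j$ per stage and setting $d_j=\gamma_i$.

At stage $i$, let $\mathbf Q$ be the joint law obtained by setting all parameters not yet chosen to zero. Under $\mathbf Q$, the path is drawn from a finite mixture of positive Markov chains. It suffices to find $j\ge m_i$ and $s_j$ with
$$\mathbf Q(N_j\ge1/\gamma_i)\ge c,\tag{13}$$
where $c>0$ does not depend on $i$. Indeed, Lemma 6 then gives $\mathbf P(d_jN_j\ge1)\ge c-\kappa_j$, whatever is chosen later. So $d_jN_j$ does not tend to zero in probability, contradicting (10).

(a) Suppose that on every positive Markov chain, $N(n)\ge\log^{(q)}n$ holds eventually with probability at least $\varepsilon$. Then for all large $m$,
$$\mathbf Q\big(N(t_{m+q+1})\ge t_{m+1}\big)\ge\varepsilon/2.$$
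Take all $s_j=0$. On this event,
$$N_m+\dots+N_{m+q}\ge t_{m+1}-t_m^3,$$
which exceeds $(q+1)/\gamma_i$ for large $m$. Hence one of these $q+1$ levels satisfies (13) with $c=\varepsilon/(2q+2)$. Almost every resulting $P_\omega$ is a B-process, so (10) applies.

(b) Suppose such a scheme exists. Under $\mathbf Q$, the set $S$ has density one, and the times that end a block of $i$ zeros have positive density. Since $B_j/B_{j+1}\to0$, the number of times in $W_j$ belonging to both sets tends to infinity almost surely. So (13) holds with $s_j=i$ and $c=1/2$ for large $j$. Almost every resulting $P_\omega$ is ergodic and finitarily Markovian, so (10) applies. ∎

## 5. Proof of Theorem 5

### (a) Countable alphabets

Choose integers $T_0<T_1<\cdots$ with $T_{i-1}\ge4^i$ and $\psi(T_{i-1})\ge4^i$. For $i\ge1$ let $q_i=2^{i+2}$, and let $\mathcal V_i$ be the set of vectors with coordinates indexed by $0,\dots,2T_i$ and entries in $\{1,\dots,q_i\}$. Let $\pi_i$ be independent uniformly random permutations of the sets $\mathcal V_i$.

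Independently, let $(V_n)_{n\in\mathbb Z}$ be i.i.d. Each $V_n$ has *type* $i$ with probability $2^{-i}$, and is then uniform on $\mathcal V_i$. Let $\tau_i(n)$ be the last time at or before $n$ of type $i$.

Put $h_i(n)=1$ if $n-\tau_i(n)\le T_i$ and coordinate $n-\tau_i(n)$ of $\pi_i(V_{\tau_i(n)})$ equals $1$. Otherwise put $h_i(n)=0$. Define
$$Y_{n+1}=\sum_ih_i(n)\bmod2,\qquad X_n=(V_n,Y_n).$$
The sum is almost surely finite, because $\sum_i1/q_i=1/4$. For fixed permutations, $X$ is a stationary coding of an i.i.d. process, hence ergodic. Identify its alphabet with $\mathbb N$ so that $f(X_n)=Y_n$.

*The conditional mean.* Fix the permutations. For $n\ge0$ let
$$Y_n^*=\sum_{i:\ \tau_i(n)\ge0}h_i(n)\bmod2,$$
which is a function of $X_0^n$. Condition on all types, on $V_0^n$, and on all $h_l(m)$ with $-1\le m<n$. These data determine $X_0^n$. If $\tau_i(n)<0$, then $h_i(n)$ is either zero by definition or reads a previously unread coordinate of a uniform vector. It therefore equals $1$ with conditional probability at most $1/q_i$. Hence
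$$|\mu_n-Y_n^*|\le1/4.\tag{14}$$

*The risk.* Now let the permutations be random. Let $\mathcal G_n$ be generated by the seed, all the $V_m$, and all $h_l(m)$ with $-1\le m<n$.

Let $C_i$ be the event that type $i$ occurs in $[0,T_{i-1}]$ and that the values $V_m$ of type $i$ with $\tau_i(-1)\le m\le T_i$ are distinct. Its complement has probability at most
$$(1-2^{-i})^{4^i}+(T_i+2)^2q_i^{-2T_i},$$
which is summable in $i$.

Suppose $C_i$ holds and $T_{i-1}<n\le T_i$. Condition, in addition to $\mathcal G_n$, on the other permutations, on the $\pi_i$-images of the other at most $T_i+1$ values just listed, and on the earlier coordinates of $\pi_i(V_{\tau_i(n)})$.

Each value of the coordinate now being read is compatible with between $K-T_i-1$ and $K$ equally likely images, where $K\ge q_i^{T_i}\ge2(T_i+1)$ counts the choices of the later coordinates. So each value has probability at least $1/(2q_i)$. Consequently, given $\mathcal G_n$, the variable $Y_n^*$ takes each of the values $0$ and $1$ with probability at least $1/(2q_i)$.

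The event $\{n\in S,\ |g_n-Y_n^*|\ge1/2\}$ lies in $\mathcal G_{n+1}$. By (14), it forces an error of at least $1/4$. Consistency and Lévy's lemma therefore give
$$\sum_i2^{-i}\,|S\cap(T_{i-1},T_i]|<\infty\quad\text{almost surely.}$$
Thus $N(T_i)=O(2^i)$. For $T_{i-1}<n\le T_i$ we get $N(n)/\psi(n)\le N(T_i)/4^i\to0$. By Fubini's theorem, almost every choice of permutations gives the required process. ∎

### (b) Real-valued processes

Suppose a scheme forecasts infinitely often, almost surely, on every stationary ergodic $[0,1]$-valued process. We construct a first-order Markov chain on which it is inconsistent.

Let $(U_n)$ be i.i.d. uniform on $[0,1)$. We will choose integers $M_1,M_2,\dots$, each dividing the next. Let $h_i:[0,1)\to\{0,1\}$ be constant on each of $M_i$ equal intervals. Its values equal $1$ with probability $2^{-i}$, independently over all intervals and all $i$, and independently of $U$. Put
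$$G=\sum_ih_i\bmod2,\qquad X_n=\frac{G(U_{n-1})+U_n}2.$$
For almost every $(h_i)$, the sum defining $G$ is finite almost everywhere. Since $X_n$ determines $U_n$, the process $X$ is a stationary ergodic Markov chain with
$$\mu_n=G(U_n)/2+1/4.$$

Set $T_0=0$, and suppose $M_l$ and $T_l$ have been chosen for $l<i$. Consider the auxiliary process in which the variables $h_l(U_n)$, $l\ge i$, are replaced by independent Bernoulli variables of mean $2^{-l}$. For each choice of $h_1,\dots,h_{i-1}$, this process is stationary and ergodic, so the scheme forecasts infinitely often on it.

Choose $T_i>T_{i-1}$ so that the scheme makes at least $2^i$ forecasts in $(T_{i-1},T_i]$ on the auxiliary process with probability at least $1-2^{-i}$, averaged over $h_1,\dots,h_{i-1}$. Then choose $M_i\ge2^i(T_i+2)^2$, divisible by the previous $M_l$.

Let $C_i$ be the event that $U_{-1},\dots,U_{T_i}$ lie in distinct intervals of the $i$th partition. It has probability at least $1-2^{-i}$. On $C_i$, these points also lie in distinct intervals of all later partitions. So, given $U$, the actual and auxiliary data up to time $T_i$ have the same law on $C_i$. By the Borel–Cantelli lemma, almost surely for all large $i$, the event $C_i$ holds and $|S\cap(T_{i-1},T_i]|\ge2^i$.

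Let $\mathcal G_n$ be generated by the seed, all the $U_m$, and all $h_l(U_m)$ with $-1\le m<n$. Suppose $C_i$ holds and $T_{i-1}<n\le T_i$. Given $\mathcal G_n$, the variable $h_i(U_n)$ is Bernoulli of mean $2^{-i}$ and is independent of the other $h_l(U_n)$. Hence $\mu_n$ takes each of the values $1/4$ and $3/4$ with conditional probability at least $2^{-i}$.

Each forecast in this window therefore errs by at least $1/4$ with conditional probability at least $2^{-i}$. These probabilities sum to at least $1$ in every sufficiently late window. By Lévy's lemma and Fubini's theorem, for almost every $G$,
$$\limsup_{n\in S}|g_n-\mu_n|\ge1/4\quad\text{almost surely.}\qquad∎$$
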